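\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{hypo}[thm]{Assumptions}
\newtheorem{rema}[thm]{Remark}

\newcommand{\ua}{\underline{\alpha}}
\newcommand{\oa}{\overline{\alpha}}
\newcommand{\ut}{\underline{\theta}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}

\title{A short proof of the Malthusian behavior of an asymmetric size-structured branching process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a branching model of cell division in which two sister cells receive fixed fractions of their mother and elongate at different exponential rates. Cloez, de Saporta and Roget proved that its mean semigroup, once renormalized, converges exponentially fast in a weighted total variation norm. Their proof rests on a Harris theorem for non-conservative semigroups. We give a short proof that uses no ergodic theorem, no spectral theory and no compactness theorem. Conservation of size at division provides an invariant cone of functions, on which a Harnack inequality is almost immediate. A single contraction estimate on this cone then yields the eigenelements and the spectral gap.
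\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this note is to give an elementary proof of the main theorem of Cloez, de Saporta and Roget \cite{CdSR} on the long-time behavior of a population of asymmetrically dividing cells. Their model comes from observations of \textit{Escherichia coli}, where the daughter that keeps the old pole of the mother does not behave like her sister \cite{Stewart}.

Informally, a cell has a size $x>0$ and a status $p\in\{0,1\}$, and cells evolve independently according to three rules:
\begin{itemize}
\item a cell of status $p$ elongates exponentially at rate $\alpha_p$;
\item a cell of size $x$ divides at rate $B(x)$;
\item the two daughters have sizes $\theta_0x$ and $\theta_1x$, where $\theta_0+\theta_1=1$, and statuses $0$ and $1$.
\end{itemize}
The theorem says that, if $\alpha_0\neq\alpha_1$, the mean population grows like $e^{\lambda t}$ and its profile stabilizes at exponential speed. For equal rates and equal daughters, the profile oscillates instead \cite{BDG}.

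The main obstacle is that the mean semigroup $(M_t)$ is not conservative and has no explicit eigenfunction. In \cite{CdSR}, it is overcome by checking the assumptions of the non-conservative Harris theorem of Bansaye, Cloez, Gabriel and Marguet \cite{BCGM}: a pair of Lyapunov functions, a mass ratio inequality and a Doeblin condition. Much of the work lies in that theorem, whose proof involves a time-inhomogeneous Markov propagator and a sequence of Lyapunov functions for it. The criterion of \cite{CG} relies on the same proof. For related growth-fragmentation equations, one may first construct the eigenfunction by the Krein--Rutman theorem and a priori estimates, and then apply Harris's theorem \cite{CGY} or an entropy method \cite{RT}. General spectral criteria are developed in \cite{FGM,Vil}.

Our proof uses none of these results. It starts from the observation that the total size of the population is unchanged by divisions, so that it grows at a rate between $\ua=\min(\alpha_0,\alpha_1)$ and $\oa=\max(\alpha_0,\alpha_1)$. The function $(x,p)\mapsto x$ therefore lies in the invariant cone of non-negative functions $u$ satisfying
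\[
e^{\ua t}u\le M_tu\le e^{\oa t}u\qquad\text{for all }t\ge0 .
\]
The left inequality forces such a function to take its largest values, relative to a Lyapunov weight, in a fixed compact set. The right inequality bounds it from below on every compact set. With these two facts, all the elements of the cone are as good as an eigenfunction for the purpose of a Harris-type contraction. We prove this contraction directly and use it twice, first to construct the eigenfunction and then to obtain the convergence.

Several ingredients are borrowed. The Lyapunov weight comes from \cite{CdSR}, as does the idea of obtaining a density from the time at which a lineage changes status. The way we integrate the drift inequality follows \cite{BCGM,CdSR}. Comparing two starting points by letting a trajectory from one hit the other is the idea of \cite{CG}. The contraction is modeled on the proof of Harris's theorem by Hairer and Mattingly \cite{HM}, and normalizing by a function that moves with the semigroup is familiar from \cite{CV,BCGM,DHJ}. The inequalities defining the cone are of Collatz--Wielandt type. Our contribution is to make every estimate uniform on this cone, which reduces the general theory to the one-step bound of Proposition~\ref{pr:contraction}.

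Section~\ref{se:model} defines the process and states the theorem. Section~\ref{se:proof} contains the whole proof. Beyond elementary measure theory, it uses only the branching property and Dynkin's formula for bounded functions.

\section{The model and the main result}\label{se:model}

\subsection{The branching process and its mean semigroup}

Fix $\alpha_0,\alpha_1>0$ and $\theta_0,\theta_1\in(0,1)$ with $\theta_0+\theta_1=1$. Set $\ut=\min(\theta_0,\theta_1)$ and $E=(0,\infty)\times\{0,1\}$. Cells are labeled by finite words in the letters $0$ and $1$, the ancestor being the empty word. A cell $w$ born with trait $(x,p)\in E$ has trait $(xe^{\alpha_ps},p)$ at age $s$. Given its trait at birth, and independently of the other cells, it reaches age $s$ without dividing with probability
\[
\exp\Big(-\int_0^sB(xe^{\alpha_pr})\,dr\Big).
\]
If it divides at size $y$, it is replaced by the cells $w0$ and $w1$, with traits $(\theta_0y,0)$ and $(\theta_1y,1)$.

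Let $Z_t(f)$ be the sum of $f$ over the traits of the cells alive at time $t$. For $z\in E$ and measurable $f\geq0$, set
\[
M_tf(z)=\E_z[Z_t(f)],
\]
where $\E_z$ refers to a single ancestor of trait $z$. By the branching property, $(M_t)_{t\ge0}$ is a semigroup of positive kernels. It acts on measures by $(\mu M_t)(f)=\mu(M_tf)$. The associated generator is
\[
\cA f(x,p)=\alpha_px\,\partial_xf(x,p)+B(x)\big(f(\theta_0x,0)+f(\theta_1x,1)-f(x,p)\big).
\]

\subsection{Eigenelements and spectral gap}

We work under exactly the assumptions of \cite{CdSR}.

\begin{hypo}\label{hyp}\quad
\begin{itemize}
\item[(i)] The rate $B:(0,\infty)\to(0,\infty)$ is continuous, tends to $0$ at $0$ and tends to $+\infty$ at $+\infty$.
\item[(ii)] $\alpha_0\ne\alpha_1$.
\end{itemize}
\end{hypo}

Fix any $q>1$ and set
\[
V(x,p)=x^q+x^{-q}\ge2,\qquad \|f\|=\sup_E\frac{|f|}{V}.
\]
Let $\cB$ be the Banach space of measurable functions $f:E\to\mathbb R$ with $\|f\|<\infty$.

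\begin{thm}[{\cite[Theorem 2.2]{CdSR}}]\label{th:main}
Under Assumptions~\ref{hyp}, there are a number $\lambda\in[\ua,\oa]$, an everywhere positive function $h\in\cB$ and a probability measure $\gamma$ on $E$, with $\gamma(V)<\infty$ and $\gamma(h)=1$, such that
\[
M_th=e^{\lambda t}h,\qquad\gamma M_t=e^{\lambda t}\gamma\qquad\text{for all }t\ge0.
\]
Moreover, there are $C,\omega>0$ such that, for all $t\ge0$ and all signed measures $\mu$ with $|\mu|(V)<\infty$,
\begin{equation}\label{eq:main}
\sup_{\|f\|\le1}\big|e^{-\lambda t}\mu M_tf-\mu(h)\gamma(f)\big|\le Ce^{-\omega t}|\mu|(V).
\end{equation}
\end{thm}

The statement in \cite{CdSR} is for some $q$, whereas here every $q>1$ is allowed. The other difference concerns normalization. In the July 2020 preprint of \cite{CdSR}, the bound on $h$ is written $h\le V$. Replacing $(h,\gamma)$ by $(h/\|h\|,\|h\|\gamma)$ gives this bound and preserves everything else, except that $\gamma$ becomes a finite measure rather than a probability. This is the normalization of \cite{BCGM}. The three conditions $h\le V$, $\gamma(h)=1$ and $\gamma(E)=1$ cannot in general hold together (Remark~\ref{rq:norm}), so the bound has to be read up to a constant.

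\section{Malthusian behavior: construction of the eigenelements}\label{se:proof}

Assumptions~\ref{hyp} are in force throughout. We first introduce the cone, and then prove the theorem.

\subsection{Non explosion and an invariant cone}

Starting from a cell of size $x$, no size exceeds $xe^{\oa t}$ before time $t$. Since $B$ is bounded on $(0,xe^{\oa t}]$, the number of cells is dominated on $[0,t]$ by a Yule process. Hence there is no explosion.

Let $\psi(x,p)=x$, so that $\psi\le V$, and define
\[
\cC=\big\{u\in\cB\ :\ u\ge0,\ u\not\equiv0,\ \ e^{\ua t}u\le M_tu\le e^{\oa t}u\ \text{ for all }t\ge0\big\}.
\]

\begin{lemm}\label{lem:cone}
We have $\psi\in\cC$, and $M_s\cC\subset\cC$ for all $s\ge0$.
\end{lemm}

\begin{proof}
The total size $Z_t(\psi)$ does not jump at divisions, and between divisions its logarithmic derivative lies in $[\ua,\oa]$. Taking expectations gives $\psi\in\cC$. For the second claim, apply $M_s$ to the inequalities defining $\cC$.
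\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

We prove a drift inequality and a minoration, and deduce from them a Harnack inequality on $\cC$. These give the contraction, from which the theorem follows.

\subsubsection{Lyapunov function}

\begin{lemm}\label{lem:lyap}
There are a compact set $K_0\subset E$ and $C_0>0$ such that, for all $t\ge0$ and all $u\in\cC$ with $\inf_{K_0}u>0$,
\begin{equation}\label{eq:lyap}
M_tV\le V+\frac{C_0}{\inf_{K_0}u}\,M_tu .
\end{equation}
\end{lemm}

\begin{proof}
We have
\[
\cA V(x,p)=x^q\big[q\alpha_p-(1-\theta_0^q-\theta_1^q)B(x)\big]+x^{-q}\big[-q\alpha_p+(\theta_0^{-q}+\theta_1^{-q}-1)B(x)\big].
\]
As $\theta_0^q+\theta_1^q<1$, it follows that $x^{-q}\cA V\to-\infty$ when $x\to\infty$, and that $x^q\cA V\to-q\alpha_p$ when $x\to0$. Thus $\cA V\le A\one_{K_0}$ for some $A>0$ and some compact set $K_0$.

Start from $z=(x,p)$ and let $T_n$ be the time of the $n$-th division in the population. Up to time $t\wedge T_n$ there are at most $n+1$ cells, with sizes in $[\ut^nx,xe^{\oa t}]$. Everything is bounded there, so Dynkin's formula gives
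\[
\E_z[Z_{t\wedge T_n}(V)]=V(z)+\E_z\int_0^{t\wedge T_n}Z_s(\cA V)\,ds\le V(z)+A\int_0^tM_s\one_{K_0}(z)\,ds .
\]
By Fatou's lemma, the right-hand side also bounds $M_tV(z)$. Finally,
\[
\big(\inf\nolimits_{K_0}u\big)\,M_s\one_{K_0}\le M_su\le e^{-\ua(t-s)}M_tu ,
\]
and integrating in $s$ gives \eqref{eq:lyap} with $C_0=A/\ua$.
\end{proof}

Taking $u=\psi$, we find a constant $C_1$ such that
\begin{equation}\label{eq:bounded}
M_tV\le V+C_1e^{\oa t}\psi\qquad\text{for all }t\geq 0.
\end{equation}
In particular $M_t$ is a bounded operator on $\cB$, locally uniformly in $t$.

\subsubsection{Doeblin minoration}

This is the only step that needs $\alpha_0\ne\alpha_1$. Set
\[
\Delta=\oa-\ua>0,\qquad\ell=-\log\ut,\qquad\tau=2+\frac{\ell+2}{\Delta},\qquad M=M_\tau .
\]

\begin{lemm}\label{lem:doeblin}
Let $K\subset E$ be a non-empty compact set, $x_K$ its smallest size, $a=\log x_K-2\ell$ and $I=[a-1,a]$. There is $c_0>0$ such that $\delta_zM\ge\nu$ for all $z\in K$, where
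\[
\nu(f)=c_0\int_I\big(f(e^y,0)+f(e^y,1)\big)\,dy .
\]
\end{lemm}

\begin{proof}
Fix $z=(x,p)\in K$ and $j\in\{0,1\}$, and let $i=1-j$. For $k\ge1$, consider the cell labeled $i\cdots i\,j$, with $k$ letters $i$. We keep only the event that it is alive at time $\tau$ and that its $k+1$ ancestors divide at times
\[
0<s_1<\dots<s_k<1<s<\tau .
\]
Its lineage spends the time $r=\tau-s+s_1\one_{p=j}$ in status $j$, so its log-size at time $\tau$ is
\[
y=\log(x\theta_i^k\theta_j)+\alpha_i(\tau-r)+\alpha_jr .
\]
Fix $s_1,\dots,s_k$ and let $s$ run through $(1,\tau)$. Then $r$ covers $(1,\tau-1)$. Hence $y$ is an affine function of $s$, of slope $\pm\Delta$, whose range contains
\[
J_k=\log(x\theta_i^k\theta_j)+(\ua\tau+\Delta,\ \oa\tau-\Delta).
\]
These intervals have length $\ell+2$. Each is the previous one shifted to the left by $|\log\theta_i|\le\ell$, and $\sup J_1>a$. Choose the largest $k$ with $\sup J_k>a$. Then $I\subset J_k$, and $k$ is bounded uniformly in $z\in K$.

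On our event, the density of $(s_1,\dots,s_k,s)$ is the product of the $k+1$ values of $B$ at the division sizes, multiplied by $\exp(-\int_0^\tau B(\xi_t)\,dt)$, where $\xi_t$ is the size along the lineage. Since $\xi_t\in[\ut^{k+1}x,xe^{\oa\tau}]$, this density is at least some $c_1>0$ depending only on $K$. After the change of variable $s\mapsto y$, we see that for $f\ge0$ this cell contributes at least
\[
\frac{c_1}{k!\,\Delta}\int_If(e^y,j)\,dy
\]
to $Mf(z)$. The cells obtained for $j=0$ and $j=1$ are distinct, so their contributions add up.
\end{proof}

\subsubsection{Harnack inequality}

The next lemma plays the role of the mass ratio inequality of \cite{CdSR}. None of the sets, measures or constants in it depends on $u$.

\begin{lemm}\label{lem:harnack}\quad
\begin{itemize}
\item[(i)] For every $\delta>0$, there is a compact set outside which $u\le\delta\|u\|V$ for all $u\in\cC$.
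\item[(ii)] For every compact set $K$, there are a finite positive measure $\nu$ and $c>0$ such that $\delta_zM\ge\nu$ for all $z\in K$, and $\nu(u)\ge c\|u\|$ for all $u\in\cC$. Consequently,
\begin{equation}\label{eq:harnack}
\inf_Ku\ge ce^{-\oa\tau}\|u\|\qquad\text{for all }u\in\cC .
\end{equation}
\end{itemize}
\end{lemm}

\begin{proof}
$(i)$ By \eqref{eq:bounded},
\[
u\le e^{-\ua t}M_tu\le\|u\|\big(e^{-\ua t}V+C_1e^{\Delta t}\psi\big).
\]
Choose $t$ with $e^{-\ua t}\le\delta/2$, and use that $\psi/V\to0$ as $x\to0$ and as $x\to\infty$.

$(ii)$ Enlarge $K$ so that it contains the set given by $(i)$ for $\delta=1/2$, and take $I$ and $\nu$ from Lemma~\ref{lem:doeblin}. Given $u\in\cC$, pick $z_*=(x_*,p_*)$ with $u(z_*)>\frac12\|u\|V(z_*)$. Then $z_*\in K$ and $u(z_*)\ge\|u\|$.

For $y\in I$ we have $e^y\le x_*$. A cell of trait $(e^y,p_*)$ therefore reaches $z_*$ at time $t=(\log x_*-y)/\alpha_{p_*}$, unless it has divided before. This time is at most some $T$, and the probability of not dividing is at least some $c_2>0$, both depending only on $K$. Thus
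\[
e^{\oa T}u(e^y,p_*)\ge M_tu(e^y,p_*)\ge c_2\,u(z_*)\ge c_2\|u\| .
\]
Integrating over $y\in I$ gives $\nu(u)\ge c\|u\|$. Finally, $e^{\oa\tau}u\ge Mu\ge\nu(u)$ on $K$, which proves \eqref{eq:harnack}.
\end{proof}

\subsubsection{Contraction}

\begin{prop}\label{pr:contraction}
There are $\varepsilon>0$ and $\rho\in(0,1)$ with the following property, where $W_u=u+\varepsilon\|u\|V$. If $u\in\cC$ and $f\in\cB$ satisfy $|f|\le W_u$, then there is $m\in\mathbb R$ such that
\[
|Mf-m\,Mu|\le\rho\,W_{Mu}.
\]
\end{prop}

\begin{proof}
By homogeneity we may assume $\|u\|=1$. Set $v=Mu\in\cC$ and $\beta=e^{\ua\tau}>1$, so that $\|v\|\ge\beta$. By \eqref{eq:lyap} and \eqref{eq:harnack}, there is $b>0$, independent of $u$, such that
\begin{equation}\label{eq:drift}
MV\le V+bv\le\beta^{-1}\|v\|V+bv .
\end{equation}
The remaining constants are also independent of $u$. Choose $\delta>0$ with $\beta^{-1}+4b\delta<1$. Let $K$ be given by Lemma~\ref{lem:harnack}~$(i)$ for this $\delta$, and let $\nu$ and $c$ be given by Lemma~\ref{lem:harnack}~$(ii)$ for this $K$. Choose $\eta\in(0,1]$ with $\eta e^{\oa\tau}V\le c$ on $K$, and set $\varepsilon=\eta/(2b)$.

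Since $|f|\le u+\varepsilon V$, the function $g=fu/W_u$ satisfies $|g|\le u$ and $|f-g|\le\varepsilon V$. Take $m=\eta\,\nu(g)/\nu(u)$, so that $|m|\le\eta$.

For $z\in K$, we have $\eta v(z)\le\eta e^{\oa\tau}V(z)\le c\le\nu(u)$. The measure $\delta_zM-\frac{\eta v(z)}{\nu(u)}\,\nu$ is therefore non-negative, and integrating $|g|\le u$ against it gives
\[
|Mg-mv|\le(1-\eta)v\qquad\text{on }K .
\]
Outside $K$, we have $v\le\delta\|v\|V$, so that
\[
|Mg-mv|\le(1+\eta)v\le(1-\eta)v+2\eta\delta\|v\|V .
\]
The last bound thus holds on the whole of $E$. Adding $|M(f-g)|\le\varepsilon MV$, and using \eqref{eq:drift} and $\eta=2b\varepsilon$, we get
\[
|Mf-mv|\le\Big(1-\frac\eta2\Big)v+\big(\beta^{-1}+4b\delta\big)\,\varepsilon\|v\|V .
\]
This is the claim, with $\rho=\max(1-\eta/2,\ \beta^{-1}+4b\delta)$.
\end{proof}

We now iterate this estimate, normalizing functions at the point $z_0=(1,0)$. From here on, $C$ denotes a constant that may change from line to line and does not depend on $n$, $t$ or $f$.

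\begin{coro}\label{co:iter}
Fix $u\in\cC$. For $f\in\cB$ and $n\geq0$, set $u_n=M^nu/M^nu(z_0)$ and $f_n=M^nf/M^nu(z_0)$. Then
\[
\|f_n-f_n(z_0)\,u_n\|\le C\rho^n\|f\| .
\]
\end{coro}

\begin{proof}
By linearity we may assume $\|f\|=\varepsilon\|u\|$, so that $|f|\le W_u$. There are numbers $m_n$, with $m_0=0$, such that
\[
|M^nf-m_nM^nu|\le\rho^nW_{M^nu}.
\]
Indeed, one passes from $n$ to $n+1$ by applying Proposition~\ref{pr:contraction} to $M^nu\in\cC$ and $\rho^{-n}(M^nf-m_nM^nu)$. Since $u_n\in\cC$ and $u_n(z_0)=1$, the norms $\|u_n\|$ are bounded, by \eqref{eq:harnack} with $K=\{z_0\}$. Dividing by $M^nu(z_0)$ thus gives $\|f_n-m_nu_n\|\le C\rho^n$. Evaluating at $z_0$ gives $|f_n(z_0)-m_n|\le C\rho^n$, so $m_n$ may be replaced by $f_n(z_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
\emph{The eigenfunction.} Let $\psi_n=M^n\psi/M^n\psi(z_0)\in\cC$. For fixed $s\ge0$, Corollary~\ref{co:iter} with $u=\psi$ and $f=M_s\psi$ reads
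\begin{equation}\label{eq:almost}
\|M_s\psi_n-M_s\psi_n(z_0)\,\psi_n\|\le C\rho^n\|M_s\psi\| .
\end{equation}
We have $M\psi_n=M\psi_n(z_0)\,\psi_{n+1}$ and $M\psi_n(z_0)\ge1$, so the case $s=\tau$ gives $\|\psi_{n+1}-\psi_n\|\le C\rho^n$. Hence $\psi_n$ converges in $\cB$ to a function $h$ with $h(z_0)=1$. As the operators $M_t$ are bounded, $h$ belongs to $\cC$, and it is everywhere positive by \eqref{eq:harnack}.

Letting $n\to\infty$ in \eqref{eq:almost} gives $M_sh=M_sh(z_0)\,h$. The function $s\mapsto\log M_sh(z_0)$ is then additive and lies between $\ua s$ and $\oa s$. It therefore equals $\lambda s$ for some $\lambda\in[\ua,\oa]$.

\smallskip
\emph{The eigenmeasure and the convergence.} Set $Q_t=e^{-\lambda t}M_t$ and $\gamma_n=\delta_{z_0}Q_{n\tau}$. These are positive measures with $\gamma_n(h)=1$ and $\gamma_n(V)<\infty$. Corollary~\ref{co:iter} with $u=h$ reads
\begin{equation}\label{eq:discrete}
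\|Q_{n\tau}f-\gamma_n(f)h\|\le C\rho^n\|f\| .
\end{equation}
Integrating $Q_{n\tau}f-\gamma_n(f)h$ against $\gamma_1$ gives $|\gamma_{n+1}(f)-\gamma_n(f)|\le C\rho^n\|f\|$. The finite measures $V\gamma_n$ thus form a Cauchy sequence in total variation. So there is a positive measure $\gamma$, with $\gamma(V)<\infty$ and $\gamma(h)=1$, such that $|\gamma_n(f)-\gamma(f)|\le C\rho^n\|f\|$. We may then replace $\gamma_n$ by $\gamma$ in \eqref{eq:discrete}.

For $s\in[0,\tau]$, the operators $Q_s$ fix $h$ and are uniformly bounded by \eqref{eq:bounded}. Applying them, we obtain, with $\omega=-(\log\rho)/\tau$,
\begin{equation}\label{eq:final}
\|Q_tf-\gamma(f)h\|\le Ce^{-\omega t}\|f\|\qquad\text{for all }t\ge0,\ f\in\cB .
\end{equation}
For any $s\ge0$, it follows that $\gamma(Q_sf)h=\lim_{t\to\infty}Q_{t+s}f=\gamma(f)h$, that is, $\gamma M_s=e^{\lambda s}\gamma$. Integrating against $\mu$ in \eqref{eq:final} gives \eqref{eq:main}. It only remains to divide $\gamma$ by $\gamma(E)\in(0,\infty)$ and to multiply $h$ by the same number.
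\end{proof}

We end by justifying the comment made after the theorem. This is not part of the proof.

\begin{rema}\label{rq:norm}\normalfont
If $\gamma(E)=1$, then \eqref{eq:main} forces $h=\lim_{t\to\infty}e^{-\lambda t}M_t\one$. We claim that this function tends to infinity with $x$. Choose $s>0$ so small that $\kappa=(1-\ut)e^{\oa s}<1$ and $2e^{-\lambda s}>3/2$. A cell of size $x$ divides before time $s$ with a probability tending to $1$ as $x\to\infty$, and its daughters are then born with sizes in $[\ut x,\kappa x]$. Conditioning on the first division in $h=e^{-\lambda s}M_sh$, we find $x_0$ such that
\[
h(x,p)\ge\tfrac32\inf\big\{h(y,j)\ :\ \ut x\le y\le\kappa x,\ j\in\{0,1\}\big\}\qquad\text{for }x\ge x_0 .
\]
Iterate this until the size enters $[\ut x_0,x_0]$, where $h$ is bounded below by \eqref{eq:harnack}. This takes at least $\log(x/x_0)/\ell$ steps, which proves the claim.

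Now replace $B$ by $B(L\,\cdot)$, for some $L>0$. This is a change of the unit of size, which preserves Assumptions~\ref{hyp} and turns $h(x,p)$ into $h(Lx,p)$. For large $L$, the new eigenfunction exceeds $V=2$ at $x=1$, whatever the value of $q$.
\end{rema}

\end{document}
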